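\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ac}{\operatorname{ac}}
\newcommand{\cl}[1]{\langle #1\rangle}
\let\sub=\subseteq

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The $p$-adic Kontsevich--Zagier rules via recurrences]
{A short proof of the completeness of the $p$-adic Kontsevich--Zagier rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cluckers and Halupczok showed that when two semi-algebraic families of $p$-adic sets have equal measures, four elementary rules of integration account for the equality, uniformly in the parameter. We give a short proof of their theorem in which the measures are never computed. After passing to the value group, the difference of the two families satisfies a linear recurrence modulo the rules, and its initial values vanish by induction on the number of parameters.
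\end{abstract}

\maketitle

\section{Introduction}

Kontsevich and Zagier \cite{KZ} asked whether every identity between periods is a formal consequence of additivity, change of variables and the Stokes formula. Cluckers and Halupczok \cite{CH} settled a $p$-adic counterpart of this question. For a semi-algebraic parameter set $S$, they form the ring $R_S$ of semi-algebraic families over $S$ modulo four rules of integration, and they prove that an element of $R_S$ is determined by the measures of its fibers. As they explain, this identifies the universal integral over $\QQ_p$, in the sense of Hrushovski--Kazhdan \cite{HK}, with the ordinary one.

The purpose of this note is to give a simpler proof of that theorem, for arbitrary $S$. As in \cite{CH}, cell decomposition leads to sums $\sum_\lambda p^{\nu(\lambda)}$ over families of Presburger sets. The argument in \cite{CH} goes on to evaluate these sums inside $R_S$. It lifts Presburger bijections to $\QQ_p$ by factoring them into elementary maps, reduces to finite sums with constant weights using parametric rectilinearization, counts the terms by piecewise polynomials, and compares growth rates. Finally, it applies the theorem that Presburger families of finite sets with equal cardinalities are in definable bijection \cite[Theorem~5.2.2]{CH.Z}, which is obtained there from a classification of the definable sets in arbitrary $\ZZ$-groups.

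Two observations replace all of these steps. First, the recurrences satisfied by such sums come from cutting and shifting the domain of summation, and so does the proof that a solution of a recurrence is determined by its initial values. Both are therefore available modulo the rules. Second, two unions of boxes with matching volumes can be compared through their fiber product, so that no Presburger bijection has to be lifted. The results that we quote are five classical facts, stated as (F1)--(F5) below, all of which are also used in \cite{CH}.

\medskip

The reduction to weighted Presburger sets is taken from \cite{CH}; it goes back to Denef \cite{Den.rat} and has an analogue in \cite{HK}. Proving identities between sums by recurrences and initial values is a standard method, made systematic by Zeilberger \cite{Zei}. On the level of numbers, our recurrences are the difference equations of vector partition functions (see Dahmen--Micchelli \cite{DM}), and they express the rationality of Presburger generating functions (see Woods \cite{Woo}). The use of a fiber product is the device familiar from Schanuel's lemma and from the no-name lemma of invariant theory. Universal integrals have also been studied in elementary extensions of $\QQ_p$ by Severin \cite{Sev}, and in Hensel minimal fields of equicharacteristic zero by Stout--Vermeulen \cite{SV}. We know of no earlier proof of the theorem other than the one in \cite{CH}.

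\section{Precise statement of the results}

Throughout, \emph{definable} means definable in $\QQ_p$, without parameters, in the language of valued fields. We write $v$ for the valuation and treat the value group $\ZZ$ as an imaginary sort, so that definable sets and maps may have coordinates in $\ZZ$. We denote by $\mu$ the Haar measure on $\QQ_p^n$ with $\mu(\ZZ_p^n)=1$, and $\NN$ contains $0$.

Fix a definable subset $S$ of a power of $\QQ_p$. By a \emph{family} we mean a definable set $X\sub S\times\QQ_p^n$, for some $n\ge0$, all of whose fibers $X_s\sub\QQ_p^n$ have finite measure.

\begin{defn}[{\cite[Definition~2.1]{CH}}]
The abelian group $R_S$ has one generator $[X]$ for each family $X$, and the following relations, for families $X,Y\sub S\times\QQ_p^n$.
\begin{enumerate}
\item[(R1)] $[X\cup Y]=[X]+[Y]$ if $X\cap Y=\emptyset$.
\item[(R2)] $[X]=0$ if $\dim X_s<n$ for all $s\in S$.
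\item[(R3)] $[X]=[Y]$ if all $X_s$ and $Y_s$ are open and there is a definable bijection $\phi\colon X\to Y$ over $S$ such that each $\phi_s\colon X_s\to Y_s$ is $C^1$, with Jacobian determinant of norm $1$ everywhere.
\item[(R4)] $[X\times\ZZ_p]=[X]$.
\end{enumerate}
\end{defn}

The relations preserve the measures of the fibers, so each $s\in S$ gives a homomorphism $\mu_s\colon R_S\to\RR$ with $\mu_s([X])=\mu(X_s)$. The fiber product over $S$ makes $R_S$ a ring and $\mu_s$ a ring homomorphism, but our proofs only involve the additive structure.

\begin{thm}[{\cite[Theorem~2.3]{CH}}]\label{thm.main}
The homomorphism $R_S\to\RR^S$ given by $\Xi\mapsto(\mu_s(\Xi))_{s\in S}$ is injective.
\end{thm}

\begin{cor}[{\cite[Corollary~2.4]{CH}}]\label{cor.point}
If $S$ is a point, then the measure induces an isomorphism from $R_S$ onto $\QQ$.
\end{cor}

Here is the plan of the proof. In Section~\ref{sec.pres}, we define a group $A_m$ of weighted Presburger sets with $m$ integer parameters and prove the analogue of Theorem~\ref{thm.main} for it (Proposition~\ref{prop.pres}). In Section~\ref{sec.proof}, we attach a homomorphism $A_m\to R_S$ to each definable map $S\to\ZZ^m$ (Proposition~\ref{prop.real}), and we check that every element of $R_S$ is in the image of one of these homomorphisms (Proposition~\ref{prop.gen}).

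\section{Recurrences for weighted Presburger sets}\label{sec.pres}

A subset of $\ZZ^n$, or a map between such subsets, is \emph{Presburger} if it is definable in $(\ZZ,+,<)$. This section uses a single fact about these sets.

\begin{enumerate}
\item[(F1)] Every Presburger subset of $\ZZ^n$ is a finite disjoint union of images of injective affine maps $\NN^d\to\ZZ^n$, where $d\ge0$ may vary.
\end{enumerate}

For subsets of $\NN^n$, this combines \cite{GS} with either of \cite{ES,Ito}; the general case follows by cutting $\ZZ^n$ into orthants. See also \cite[Theorem~2]{Clu}.

\begin{defn}
A \emph{weighted set} over $\ZZ^m$ is a Presburger map
\[
f=(\pi,\nu)\colon\Lambda\to\ZZ^m\times\ZZ,
\]
with $\Lambda\sub\ZZ^n$ for some $n$, whose \emph{mass}
\[
\sigma_t(f):=\sum_{\lambda\in\pi^{-1}(t)}p^{\nu(\lambda)}
\]
is finite at every $t\in\ZZ^m$. The abelian group $A_m$ has one generator $\cl f$ for each such $f$, and the following relations.
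\begin{enumerate}
\item[(A1)] $\cl f=\cl{f|_{\Lambda'}}+\cl{f|_{\Lambda\setminus\Lambda'}}$ for every Presburger set $\Lambda'\sub\Lambda$.
\item[(A2)] $\cl{f\circ\phi}=\cl f$ for every Presburger bijection $\phi\colon\Lambda'\to\Lambda$.
\item[(A3)] $\cl{(\pi,\nu+1)}=p\,\cl{(\pi,\nu)}$.
\end{enumerate}
The masses induce homomorphisms $\sigma_t\colon A_m\to\RR$. We write $N_m$ for the intersection of their kernels.
\end{defn}

Our goal is to show that $N_m=0$. For this we use shifts and restrictions.

\begin{notn}
For $w=(b,c)\in\ZZ^m\times\ZZ$ and for a Presburger set $H\sub\ZZ^m$, put
\[
\tau_w\cl f:=\cl{f+w},\qquad e_H\cl f:=\cl{f|_{\pi^{-1}(H)}}.
\]
Both operations respect (A1)--(A3), so they define endomorphisms of $A_m$. We call $w$ \emph{admissible} if $b\ne0$ or $c<0$. For $t\in\ZZ^m$, let $\delta_t\in A_m$ be the class of the map sending a single point to $(t,0)$.
\end{notn}

By (A1), $e_H$ is additive in $H$ with respect to disjoint unions. Moreover,
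\[
\tau_w\tau_{w'}=\tau_{w+w'},\qquad
\tau_w e_H=e_{H+b}\,\tau_w,\qquad
\sigma_t(\tau_w\xi)=p^c\sigma_{t-b}(\xi).
\]
Thus the $\tau_w$ are commuting automorphisms of $A_m$ which preserve $N_m$. By (A3), multiplication by $p$ is the automorphism $\tau_{(0,1)}$, so $A_m$ is a $\ZZ[1/p]$-module.

The first lemma provides the recurrence.

\begin{lem}\label{lem.rec}
For every $\xi\in A_m$, there is a finite product $D$ of operators $1-\tau_w$, with $w$ admissible, such that $D\xi$ is a finite sum $\sum_t a_t\delta_t$ with $a_t\in\ZZ[1/p]$.
\end{lem}

\begin{proof}
The operators $1-\tau_w$ commute and preserve the $\ZZ[1/p]$-span of the $\delta_t$, so the elements $\xi$ for which the lemma holds form a subgroup. Applying (F1) to the graphs of weighted sets and using (A1) and (A2), we see that $A_m$ is generated by the classes of weighted sets of the form
\[
f\colon\NN^d\to\ZZ^m\times\ZZ,\qquad f(k)=w_0+k_1w_1+\dots+k_dw_d.
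\]
Here $w_1,\dots,w_d$ are admissible: if $w_i$ were not, the $i$-th coordinate axis alone would give an infinite mass.

By (A2), $\tau_{w_d}\cl f$ is the class of the restriction of $f$ to $\{k_d\ge1\}$. Hence $(1-\tau_{w_d})\cl f$ is the class of its restriction to $\{k_d=0\}$. Repeating this with the other coordinates, we get
\[
(1-\tau_{w_1})\cdots(1-\tau_{w_d})\cl f=p^c\delta_t,\qquad\text{where } w_0=(t,c).\qedhere
\]
\end{proof}

The second lemma inverts $1-\tau_w$ by a geometric series. If $b\ne0$, we restrict to a half-space to keep the masses finite.

\begin{lem}\label{lem.geom}
Let $w=(b,c)$ be admissible. If $b=0$, put $H=\ZZ^m$. Otherwise, choose $i$ with $b_i\ne0$ and put $H=\{t\in\ZZ^m\mid b_it_i\ge0\}$. Then $1-\tau_w$ is injective on $e_HA_m$.
\end{lem}

\begin{proof}
Given a weighted set $f=(\pi,\nu)$, define
\[
f^*\colon\pi^{-1}(H)\times\NN\to\ZZ^m\times\ZZ,\qquad(\lambda,k)\mapsto f(\lambda)+kw.
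\]
Its mass at $t$ is
\[
\sum_{k\ge0,\ t-kb\in H}p^{kc}\,\sigma_{t-kb}(f).
\]
This is a convergent geometric series if $b=0$, and a finite sum if $b\ne0$. So $f^*$ is a weighted set. The construction respects (A1)--(A3), and thus defines an endomorphism $G$ of $A_m$.

Suppose that $\pi$ takes its values in $H$. Then so does $\pi+b$. Splitting the domain of $f^*$ into the parts $k=0$ and $k\ge1$ therefore gives
\[
G\cl f=\cl f+G\tau_w\cl f.
\]
The classes of these $f$ generate $e_HA_m$, so $G(1-\tau_w)$ is the identity on $e_HA_m$.
\end{proof}

\begin{prop}\label{prop.pres}
For every $m\ge0$, we have $N_m=0$.
\end{prop}

\begin{proof}
We argue by induction on $m$. We first show that $1-\tau_w$ is injective on $N_m$ for every admissible $w=(b,c)$. If $b=0$, which is always the case when $m=0$, this is Lemma~\ref{lem.geom}. So assume that $b_i\ne0$, let $H$ be as in that lemma, and let $\xi\in N_m$ satisfy $\tau_w\xi=\xi$.

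For each hyperplane $E=\{t\in\ZZ^m\mid t_i=a\}$, we have $e_E\xi=0$. Indeed, inserting $a$ as the $i$-th coordinate of $\pi$ defines a homomorphism from $A_{m-1}$ onto $e_EA_m$. The masses of any preimage of $e_E\xi$ are the numbers $\sigma_t(\xi)$ with $t\in E$, so such a preimage lies in $N_{m-1}=0$.

The set $H+b$ is contained in $H$, and $H\setminus(H+b)$ is a union of $|b_i|$ such hyperplanes. Hence
\[
(1-\tau_w)e_H\xi=e_H\xi-e_{H+b}\,\tau_w\xi=e_{H\setminus(H+b)}\,\xi=0,
\]
and Lemma~\ref{lem.geom} gives $e_H\xi=0$. Since $-w$ is admissible too and $\tau_{-w}\xi=\xi$, the same argument gives $e_{-H}\xi=0$. Thus
\[
\xi=e_H\xi+e_{-H}\xi-e_{\{t_i=0\}}\xi=0,
\]
which proves the injectivity.

Now let $\xi\in N_m$ be arbitrary, and write $D\xi=\sum_ta_t\delta_t$ as in Lemma~\ref{lem.rec}. Since $D\xi\in N_m$, we have $a_t=\sigma_t(D\xi)=0$ for all $t$, so $D\xi=0$. Each factor of $D$ maps $N_m$ injectively into itself, so $\xi=0$.
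\end{proof}

\section{Proof of Theorem \ref{thm.main}}\label{sec.proof}

It remains to transfer Proposition~\ref{prop.pres} to $R_S$.

\begin{notn}
A \emph{box} in $\QQ_p^n$ is a product of $n$ balls $c_i+a_i\ZZ_p$ with $a_i\ne0$. For $\ell\ge1$ and $y\in\QQ_p^\times$, let $\ac_\ell(y)\in\{1,\dots,p^\ell-1\}$ be the residue of $yp^{-v(y)}$ modulo $p^\ell$, and put
\[
r_\ell(y):=(v(y),\ac_\ell(y))\in\ZZ^2.
\]
The map $r_\ell$ is definable, and its fiber through $y$ is the ball $y(1+p^\ell\ZZ_p)$, of measure $p^{-v(y)-\ell}$. If $\ell'\ge\ell$, then $r_{\ell'}(y)$ determines $r_\ell(y)$.
\end{notn}

We use the following standard facts about $\QQ_p$.

\begin{enumerate}
\item[(F2)] The definable subsets of $\ZZ^n$ are the Presburger sets; see \cite[Lemma~2 and Theorem~6]{Clu}.
\item[(F3)] (Skolem functions \cite{Dri}) Let $T$ be a definable subset of a power of $\QQ_p$. A definable subset of $T\times\QQ_p^k$ which projects onto $T$ contains the graph of a definable map $T\to\QQ_p^k$.
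\item[(F4)] (Dimension and smoothness \cite{SD}) Here parameters are allowed. A definable subset of $\QQ_p^n$ with empty interior has dimension less than $n$, and a definable map $\QQ_p^n\to\QQ_p^k$ is $C^1$ on a dense open set.
\item[(F5)] (Cell decomposition \cite{Den.rat,Den.cell}) Let $T$ be as in (F3), and let $h\colon T\times\QQ_p\to\ZZ^m$ be definable. Then $T\times\QQ_p$ is a finite disjoint union of sets $C$, each of which either is the graph of a definable function on a subset of $T$, or satisfies
\begin{gather*}
C=\{(u,c(u)+y)\mid u\in B,\ y\in Q,\ \alpha_1(u)<v(y)<\alpha_2(u)\},\\
d\cdot h(u,c(u)+y)=\gamma(u)+v(y)\,b\quad\text{on } C.
\end{gather*}
Here $d\ge1$ is an integer, $b\in\ZZ^m$, and $Q$ is a coset of $p^{d\ZZ}(1+p^\ell\ZZ_p)$ in $\QQ_p^\times$ for some $\ell\ge1$. The set $B\sub T$ and the maps $c\colon B\to\QQ_p$, $\alpha_i\colon B\to\ZZ$ and $\gamma\colon B\to\ZZ^m$ are definable. One or both of the inequalities may be absent.
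\end{enumerate}

Fact (F5) is \cite[Theorem~3.3]{CCL}, applied to functions whose valuations are the components of $h$; such functions exist by (F3). The parameters allowed in \cite{CCL} can be removed: the parameter tuples for which the resulting formulas satisfy the conclusion form a non-empty definable set, which has a definable point by (F3).

The next lemma contains the only change of variables that we need.

\begin{lem}\label{lem.affine}
\leavevmode
\begin{enumerate}
\item Let $M$ and $c$ be definable maps from $S\times\QQ_p^n$ to $\QQ_p^{k\times k}$ and to $\QQ_p^k$, respectively, with $|\det M|=1$ everywhere. Put
\[
\phi(s,x,y):=(s,\,x,\,M(s,x)y+c(s,x)).
\]
If $X\sub S\times\QQ_p^n\times\QQ_p^k$ is a family, then so is $\phi(X)$, and $[\phi(X)]=[X]$. In particular (take $n=0$), permuting the fiber coordinates does not change the class of a family.
\item Let $X\sub S\times\QQ_p^n$ be a family, and let $Z\sub X\times\QQ_p^k$ be a definable set whose fiber over each point of $X$ is a box of measure $1$. Then $Z$ is a family, and $[Z]=[X]$.
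\end{enumerate}
\end{lem}

\begin{proof}
(1) By Fubini's theorem, $\phi(X)$ is a family. Let $U$ be the definable set of all $(s,x,y)$ such that $M(s,\cdot)$ and $c(s,\cdot)$ are $C^1$ near $x$. Each $U_s$ is open, and it is dense by (F4). The map $\phi_s$ restricts to a $C^1$ diffeomorphism of $U_s$ onto itself, with Jacobian determinant $\det M$.

Let $X'$ be the family whose fiber $X'_s$ is the interior of $X_s\cap U_s$. Then $\phi(X')_s$ is the interior of $\phi(X)_s\cap U_s$. As $U_s$ is open and dense, the fibers of $X\setminus X'$ and of $\phi(X)\setminus\phi(X')$ have empty interior. So (F4) and (R1)--(R3) give $[X]=[X']=[\phi(X')]=[\phi(X)]$.

(2) By (F3), there are definable functions $a_i,c_i$ on $X$ such that the fibers of $Z$ are $\prod_{i=1}^k(c_i+a_i\ZZ_p)$. By assumption, $|a_1\cdots a_k|=1$. Set $a_i=1$ and $c_i=0$ outside $X$, and let $M$ be the diagonal matrix with entries $a_i$. Then $Z=\phi(X\times\ZZ_p^k)$, and we conclude by (1) and (R4).
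\end{proof}

\begin{defn}
Let $g\colon S\to\ZZ^m$ be definable, and let $f=(\pi,\nu)$ be a weighted set over $\ZZ^m$ with domain $\Lambda$. A definable set $X\sub S\times\QQ_p^n$ \emph{realizes $f$ along $g$} if there is a definable map $\beta\colon X\to\Lambda$ such that, for all $s\in S$ and $\lambda\in\Lambda$, the set
\[
\{x\in X_s\mid\beta(s,x)=\lambda\}
\]
is a box of measure $p^{\nu(\lambda)}$ if $\pi(\lambda)=g(s)$, and is empty otherwise.
\end{defn}

In this situation $\mu(X_s)=\sigma_{g(s)}(f)$, so $X$ is a family.

\begin{prop}\label{prop.real}
For every definable $g\colon S\to\ZZ^m$, there is a homomorphism $\rho_g\colon A_m\to R_S$ such that $\rho_g\cl f=[X]$ whenever $X$ realizes $f$ along $g$. It satisfies $\mu_s\circ\rho_g=\sigma_{g(s)}$ for all $s\in S$.
\end{prop}

\begin{proof}
Every weighted set $f$ has a realization. Indeed, if $\Lambda\sub\ZZ^n$, let $X_s$ be the union, over $\lambda\in\pi^{-1}(g(s))$, of the pairwise disjoint boxes
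\[
\Bigl(\prod_{i=1}^n p^{\lambda_i}(1+p\ZZ_p)\Bigr)\times p^{-\nu(\lambda)-\lambda_1-\dots-\lambda_n-n}\,\ZZ_p,
\]
and let $\beta$ record the valuations of the first $n$ coordinates. (This is a variant of \cite[Definition~3.8]{CH}.)

Suppose that $X$ and $X'$ both realize $f$, by means of $\beta$ and $\beta'$. Let $Z$ be the set of all $(s,x,x',z)$ with $x\in X_s$, $x'\in X'_s$ and $z\in\QQ_p$ such that
\[
\beta(s,x)=\beta'(s,x')\qquad\text{and}\qquad v(z)\ge\nu(\beta(s,x)).
\]
If $\beta(s,x)=\lambda$, then the fiber of $Z$ over $(s,x)$ is a box of measure $p^{\nu(\lambda)}p^{-\nu(\lambda)}=1$. So $[Z]=[X]$ by Lemma~\ref{lem.affine}. After exchanging $x$ and $x'$, the same lemma gives $[Z]=[X']$. Thus the class of a realization depends only on $f$ and $g$.

We check the relations. Let $X$ realize $f$ by means of $\beta$. For (A1), the sets $\beta^{-1}(\Lambda')$ and $\beta^{-1}(\Lambda\setminus\Lambda')$ partition $X$ and realize the two restrictions. For (A2), $X$ also realizes $f\circ\phi$, by means of $\phi^{-1}\circ\beta$. For (A3), the set $X\times p^{-1}\ZZ_p$ realizes $(\pi,\nu+1)$. It is the disjoint union of the sets $X\times(j/p+\ZZ_p)$ for $0\le j<p$, and each of these has class $[X]$ by Lemma~\ref{lem.affine}. So $\rho_g$ is well defined. The last assertion holds because it holds on generators.
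\end{proof}

\begin{prop}\label{prop.gen}
For every $\Xi\in R_S$, there are $m\ge0$, a definable map $g\colon S\to\ZZ^m$ and an element $\xi\in A_m$ such that $\Xi=\rho_g(\xi)$ and $\sigma_t(\xi)=0$ for all $t\notin g(S)$.
\end{prop}

\begin{proof}
Say that a family $X\sub S\times\QQ_p^n$ has \emph{level $j$}, where $0\le j\le n$, if it is a union of fibers of a map on $S\times\QQ_p^j\times(\QQ_p^\times)^{n-j}$ of the form
\[
(s,x)\mapsto\bigl(h(s,x_1,\dots,x_j),\ r_\ell(x_{j+1}),\dots,r_\ell(x_n)\bigr),
\]
where $h$ is a definable map to a power of $\ZZ$. This property persists when we increase $\ell$ or add components to $h$. Every family $X\sub S\times\QQ_p^n$ has level $n$, as we can take its indicator function for $h$.

We claim that if $X$ has level $j\ge1$, then $[X]$ is a finite sum of classes of families of level $j-1$. Write $u=(s,x_1,\dots,x_{j-1})$ and apply (F5) to $h$. This partitions $X$ into the sets $X_C:=X\cap(C\times\QQ_p^{n-j})$. If $C$ is a graph, then $[X_C]=0$ by (R2). Otherwise, extend $c,\alpha_1,\alpha_2,\gamma$ by zero outside $B$, and put $h':=(\mathbf 1_B,\alpha_1,\alpha_2,\gamma)$. By Lemma~\ref{lem.affine}, $X_C$ has the same class as
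\[
X'_C:=\{(u,y,x_{j+1},\dots,x_n)\mid(u,c(u)+y,x_{j+1},\dots,x_n)\in X_C\},
\]
and $y\ne0$ on this set. For $\ell$ large enough, $h'(u)$ and $r_\ell(y)$ determine whether $(u,c(u)+y)$ lies in $C$, and if it does, they determine the value of $h$ there. So $X'_C$ has level $j-1$, which proves the claim.

It follows that $\Xi$ is a finite sum of terms $\pm[X]$ with $X$ of level $0$. By concatenating their maps $h$, we may assume that all these $X$ use the same map $g\colon S\to\ZZ^m$. For one such $X$, put
\[
\beta(s,x):=(g(s),r_\ell(x_1),\dots,r_\ell(x_n)),\qquad\Lambda:=\beta(X).
\]
By (F2), $\Lambda$ is a Presburger set. Define the affine map $f=(\pi,\nu)$ on $\Lambda$ by
\[
\pi(\beta(s,x)):=g(s),\qquad\nu(\beta(s,x)):=-\sum_{i=1}^n(v(x_i)+\ell).
\]
Let $\lambda\in\Lambda$ and $s\in S$ satisfy $\pi(\lambda)=g(s)$. Since $X$ is a union of fibers of $\beta$, the set $\{x\in X_s\mid\beta(s,x)=\lambda\}$ is a product of $n$ full fibers of $r_\ell$, and hence a box of measure $p^{\nu(\lambda)}$. In particular, the mass of $f$ at $g(s)$ is $\mu(X_s)<\infty$, and its mass outside $g(S)$ is zero because $\pi(\Lambda)\sub g(S)$. So $f$ is a weighted set, and $X$ realizes it along $g$. We take for $\xi$ the corresponding sum of the terms $\pm\cl f$.
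\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Suppose that $\mu_s(\Xi)=0$ for all $s\in S$, and write $\Xi=\rho_g(\xi)$ as in Proposition~\ref{prop.gen}. The masses of $\xi$ vanish outside $g(S)$. They also vanish on $g(S)$, since $\sigma_{g(s)}(\xi)=\mu_s(\Xi)$. By Proposition~\ref{prop.pres}, $\xi=0$, and therefore $\Xi=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.point}]
Only the image remains to be determined. When $S$ is a point, the map $g$ in the proof of Proposition~\ref{prop.gen} is constant, so we may take $m=0$. The image is thus the group of masses of elements of $A_0$. By Lemma~\ref{lem.rec}, any such mass lies in $\ZZ[1/p]$ after multiplication by finitely many numbers $1-p^c$ with $c<0$, so it is rational. Conversely, for $a\ge0$ and $d\ge1$, the weighted set $k\mapsto-a-dk$ on $\{k\ge1\}$ has mass $1/(p^a(p^d-1))$. Every positive integer divides one of these denominators, so the image is all of $\QQ$.
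\end{proof}

\begin{rem}
As with the original proof (see \cite[Remark~4.5]{CH}), the argument is not tied to the semi-algebraic language. It applies unchanged to every expansion of $\QQ_p$ satisfying (F2)--(F5), for example the subanalytic one. It also applies to a finite extension of $\QQ_p$ with a named uniformizer $\varpi$, in any language in which these facts hold. One replaces $p$ by $\varpi$ where it denotes a field element, and by the cardinality of the residue field where it enters a measure or a number of pieces. The finitely many residue classes modulo $\varpi^\ell$ have definable representatives by (F3), and one numbers them by integers to define $r_\ell$.
\end{rem}

\end{document}
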